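# A short proof of Kubo's formula for the Hall conductance in a mobility gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Roeck, Elgart and Fraas derived Kubo's formula for the Hall conductance of a disordered system from the Schrödinger dynamics, with a voltage $\beta$ switched on at the rate $\epsilon=e^{-\beta^{-p}}$. We give a short, self-contained proof under the same hypotheses. We replace their local adiabatic theory by one deterministic estimate: slow switching changes the energy of a particle by at most $O(\beta)$. It then suffices to find a single box without spectrum near the Fermi energy and to measure the current there. The proof also gives a smaller error and a wider range of $\epsilon$.

## 1. Introduction

### Setting and theorem

We work on $\ell^2(\mathbb Z^2)$ with basis $(\delta_x)$, and $|x|$ is the maximum norm. For $\Theta\subset\mathbb Z^2$, $X^\Theta$ is the restriction of an operator $X$ to $\ell^2(\Theta)$. Let $b(x)$ be the distance from $x$ to the inner boundary $\{y\in\Theta:\operatorname{dist}(y,\Theta^c)=1\}$, and put
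$$d_\Theta(x,y)=\min\{|x-y|,\ b(x)+b(y)\},\qquad d_{\mathbb Z^2}(x,y)=|x-y|.$$
This function satisfies the triangle inequality, and $|b(x)-b(y)|\le d_\Theta(x,y)$.

Let $H$ be a random self-adjoint operator, and let $E_F$ be an interior point of an interval $I_{\rm loc}$. We make the assumptions of [DEF, Assumptions 2.2–2.4].

* **(H0)** There are constants $M,r$ such that $\|H\|\le M$ and $H(x,y)=0$ for $|x-y|>r$.
* **(H1)** $H^\Theta$ and $H^{\Theta'}$ are independent if $\operatorname{dist}(\Theta,\Theta')>r$.
* **(H2)** There are $q\in(0,1)$ and $C,\mu>0$ such that, for all $\Theta\subset\mathbb Z^2$, $x,y\in\Theta$, $E\in I_{\rm loc}$ and $\eta\ne0$,
$$\mathbb E\,|(H^\Theta-E-i\eta)^{-1}(x,y)|^q\le Ce^{-\mu d_\Theta(x,y)}.$$

Let $P=1_{<E_F}(H)$, let $\Lambda_j$ be the indicator of $\{x_j\ge0\}$, and let $J=i[H,\Lambda_1]$. Fix a real $g\in C^\infty(\mathbb R)$ with $g=0$ on $(-\infty,-1]$ and $g=1$ on $[0,\infty)$. The state $\rho_t$ solves
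$$\dot\rho_t=-i[H(t),\rho_t],\qquad H(t)=H+\beta g(\epsilon t)\Lambda_2,\qquad \rho_t=P\ \text{ for } t\le-1/\epsilon .$$
The measured conductance and the Kubo–Středa conductance are
$$\sigma_m=\frac\epsilon\beta\int_0^{1/\epsilon}\operatorname{tr}\big(J(\rho_t-P)\big)\,dt,\qquad \sigma_H=-i\operatorname{tr}\big(P[[P,\Lambda_1],[P,\Lambda_2]]\big).$$
We use the standard normalization [EGS]. The factor $-i$ is suppressed in [DEF, (1.4)], but it is needed because the last trace is purely imaginary. The proof will show that both traces exist almost surely.

**Theorem.** *Assume (H0)–(H2) and let $0<p<q/4$. For all sufficiently small $\beta>0$,*
$$\mathbb E\,|\sigma_m-\sigma_H|\le \epsilon\beta^{-3}\qquad\text{whenever}\quad e^{-\beta^{-p}}\le\epsilon\le\beta^4 .$$
*In particular, $\mathbb E|\sigma_m-\sigma_H|\le e^{-\beta^{-p/2}}$ for $\epsilon=e^{-\beta^{-p}}$.*

### Previous results

The last assertion, for some $p>0$, is the main theorem of De Roeck, Elgart and Fraas [DEF, Theorem 1.1]. To my knowledge theirs is the only previous proof.

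With a spectral gap at $E_F$, Kubo's formula was justified in [ASY, ES, BDF, T], and the absence of power-law corrections was proved in [KS, BDFL]. Response theory under a local gap hypothesis is developed in [HW]. For disordered systems, [BGKS] treats $\beta\to0$ at fixed $\epsilon$, and [NK] proves absence of transport under complete localization.

### What is new

The proof in [DEF] passes to a large torus and uses a percolation estimate and eigenfunction localization to isolate all resonant clusters. It performs Nenciu's adiabatic expansion in each cluster and glues the results. It then proves a second adiabatic theorem on the complement and compares indices.

We need none of these steps, because we never follow the dynamics of the resonances. The argument has three parts.

1. After the switching, $\rho_t$ is full below $E_F-O(\beta)$ and empty above $E_F+O(\beta)$, with energy measured by $H+\beta\Lambda_2$. This uses neither a gap nor disorder (Section 3).
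2. The difference $\rho_t-P$ is concentrated near the line $x_2=0$. By charge conservation we may therefore measure the current across any nearby line $x_1=a$ (Section 4).
3. By independence, some box centred at a point $(a,0)$ has no spectrum in the window of step 1. There $\rho_t$ must agree with the Fermi projection of the box, and the current is found by matrix algebra (Section 5).

No result from the references is used in the proof. We do not reprove the local adiabatic theorem or the hybridization theorem of [DEF], which are separate statements.

Several ideas are borrowed:

* The time-shift identity in Lemma 1 underlies the energy shift of [AEGS]. We combine it with the familiar device of almost analytic extension.
* The passage from fractional moments to decay of $P$ is from [AG].
* The invariance properties of $\sigma_H$ are classical [ASS, EGS].
* Three ideas are already in [DEF]: finite boxes have gaps larger than $\beta$, time averaging removes bounded charge displacements, and the response is linear because the Hall conductance is constant along the perturbation. For the last, compare [KS, BDFL].

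## 2. Preliminaries

Fix $p'\in(p,q/4)$ and set
$$\ell=\lceil\beta^{-p'}\rceil,\qquad R=2\ell^2,\qquad \Delta=18\|g'\|_\infty\,\beta,\qquad E_\pm=E_F\pm3\Delta .$$
Since $\|g'\|_\infty\ge1$, for small $\beta$ we have $\beta\le\Delta\le1$, $E_\pm\in I_{\rm loc}$ and $\ell>r$. Write
$$H_\lambda=H+\lambda\Lambda_2,\qquad D_t=\rho_t-P,\qquad\langle\eta\rangle=(1+\eta^2)^{1/2}.$$

Constants $C,c,C_N$ are deterministic and do not depend on $\beta,\epsilon,t,\lambda$ or lattice points. A quantity is *negligible*, written $O(\epsilon^\infty)$, if its norm is at most $C_N\epsilon^N$ for every $N$. We write $X\approx Y$ if $X-Y$ is negligible. In the range of the theorem, $e^{-c\ell}\approx0$. A negligible quantity remains so when multiplied by fixed powers of $\ell$, $1/\beta$ and $1/\epsilon$.

Resolvent entries are bounded by $1/|\eta|$, so (H2) gives
$$\mathbb E\,|(H^\Theta-E-i\eta)^{-1}(x,y)|\le C|\eta|^{q-1}e^{-\mu d_\Theta(x,y)},\qquad E\in I_{\rm loc}.\tag{1}$$
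Note that $\int_{\mathbb R}|\eta|^{q-1}\langle\eta\rangle^{-1}d\eta<\infty$. Multiplying (1) by $|\eta|$ and letting $\eta\to0$ shows that a fixed $E\in I_{\rm loc}$ is almost surely not an eigenvalue of $H$.

For bounded self-adjoint $A$, the spectral theorem gives
$$\operatorname{sgn}(A-E)=\frac1\pi\int_{\mathbb R}(A-E-i\eta)^{-1}d\eta,\tag{2}$$
as a strong principal value at $0$ and $\infty$. Suppose that $A$ has range $r$, that $\|A-E\|\le C$, and that $E$ is not an eigenvalue. The resolvent $G$ in (2) satisfies $i\eta G=(A-E)G-1$. Hence, for $x\neq y$,
$$|1_{<E}(A)(x,y)|\le C\sum_{|w-x|\le r}\int|(A-E-i\eta)^{-1}(w,y)|\,\frac{d\eta}{\langle\eta\rangle}.\tag{3}$$
Together with (1), this yields
$$\mathbb E|P(x,y)|\le Ce^{-\mu|x-y|}.\tag{4}$$

## 3. Slow switching nearly conserves energy

This section is deterministic.

**Lemma 1.** *For all $t\ge0$,*
$$1_{\ge E_F+\Delta}(H_\beta)\,\rho_t\approx0,\qquad 1_{\le E_F-\Delta}(H_\beta)\,(1-\rho_t)\approx0 .$$

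*Proof.* Let $U(t,t')$ be the propagator of $H(t)$. Put $V=U(1/\epsilon,-2/\epsilon)$, $T=\epsilon^{-1/2}$ and $\gamma=\Delta/3$. Consider the entire function
$$\Phi(\tau)=F\,e^{i\tau H_\beta}Ve^{-i\tau H}P,\qquad F=1_{\ge E_F+\Delta}(H_\beta).$$
Since $H(t)=H_\beta$ for $t\ge0$, we have $\|F\rho_t\|=\|\Phi(0)\|$ for all such $t$. By the spectral theorem,
$$\|\Phi(\tau)\|\le e^{-3\gamma\operatorname{Im}\tau}\qquad(\operatorname{Im}\tau\ge0).\tag{5}$$

For $\tau\in[-T,T]$,
$$e^{i\tau H_\beta}Ve^{-i\tau H}=U(1/\epsilon-\tau,\,-2/\epsilon-\tau).$$
This is the propagator over $[-2/\epsilon,1/\epsilon]$ with $g(\epsilon t)$ replaced by $g(\epsilon t-\epsilon\tau)$. Fix $N\ge2$. For $\tau\in\mathbb C$, let $V_N(\tau)$ be the propagator over the same interval with $g(\epsilon t)$ replaced by the Taylor polynomial
$$\sum_{k<N}g^{(k)}(\epsilon t)\frac{(-\epsilon\tau)^k}{k!}.$$
Then $\Phi_N=FV_NP$ is entire and $\Phi_N(0)=\Phi(0)$. For real $\tau$ both propagators are unitary, so Duhamel's formula gives
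$$\|\Phi(\tau)-\Phi_N(\tau)\|\le C_N\epsilon^{-1}|\epsilon\tau|^N\qquad(-T\le\tau\le T).\tag{6}$$

We may assume that $\epsilon$ is small depending on $N$. For complex $|\tau|\le T$ we have $|\epsilon\tau|\le\epsilon^{1/2}$, so the imaginary part of the Taylor polynomial has modulus at most $2\|g'\|_\infty\epsilon|\operatorname{Im}\tau|$. Only this imaginary part changes the norm of a solution. Therefore
$$\|\Phi_N(\tau)\|\le\exp\Big(\frac3\epsilon\cdot\beta\cdot2\|g'\|_\infty\epsilon|\operatorname{Im}\tau|\Big)=e^{\gamma|\operatorname{Im}\tau|}\qquad(|\tau|\le T).\tag{7}$$

Let $n=\lfloor\gamma T/2\rfloor$, so that $n\ge\epsilon^{-1/4}$, and put
$$f(\tau)=(1-\tau^2/T^2)^n\,e^{-2i\gamma\tau}.$$
Let $\Gamma_\pm$ be the upper and lower halves of the circle $|\tau|=T$. Cauchy's formula reads
$$2\pi i\,\Phi(0)=\int_{\Gamma_+}f\Phi\,\frac{d\tau}\tau+\int_{\Gamma_-}f\Phi_N\,\frac{d\tau}\tau+\int_{\Gamma_-}f\,(\Phi-\Phi_N)\,\frac{d\tau}\tau .$$

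On the circle, $|1-\tau^2/T^2|=y$, where $y=2|\operatorname{Im}\tau|/T$. By (5) and (7), both $\|f\Phi\|$ on $\Gamma_+$ and $\|f\Phi_N\|$ on $\Gamma_-$ are at most
$$y^ne^{-\gamma|\operatorname{Im}\tau|}\le(ye^{-y})^n\le e^{-n}.$$
The third integrand is entire, so we may move its contour to $[-T,T]$, where $|f|\le1$. By (6), that integral has norm at most $C_N\epsilon^{N/2-1}$. Since $N$ is arbitrary, $\Phi(0)\approx0$.

For the second claim, replace $F$, $P$ and $\tau$ by $1_{\le E_F-\Delta}(H_\beta)$, $1-P$ and $-\tau$ in the definitions of $\Phi$ and $\Phi_N$. ∎

The next lemma lets us measure energy with any operator that agrees with the Hamiltonian near a given site.

**Lemma 2.** *Let $(A,\rho)$ be either $(H,P)$ or $(H_\beta,\rho_t)$ with $t\ge0$. Let $A'$ be bounded and self-adjoint on $\ell^2(\Theta)$, let $x\in\Theta$, and suppose that $E$ is not an eigenvalue of $A'$. Put*
$$\mathcal I=\frac1\Delta\int\big\|(A-A')(A'-E-i\eta)^{-1}\delta_x\big\|\,\frac{d\eta}{\langle\eta\rangle}.$$
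*Then*
$$\begin{aligned}\|(1-\rho)\,1_{<E}(A')\delta_x\|&\le\mathcal I+O(\epsilon^\infty)&&\text{if }E\le E_F-2\Delta,\\ \|\rho\,1_{>E}(A')\delta_x\|&\le\mathcal I+O(\epsilon^\infty)&&\text{if }E\ge E_F+2\Delta.\end{aligned}$$

*Proof.* We prove the first bound; the second is symmetric. Let $F=1_{>E_F-\Delta}(A)$. Then $1-\rho\approx(1-\rho)F$, trivially for $(H,P)$ and by Lemma 1 otherwise.

Since $F\operatorname{sgn}(A-E)=F$, formula (2) and the resolvent identity give, with $z=E+i\eta$,
$$\begin{aligned}F\,1_{<E}(A')\delta_x&=\tfrac12F\big(\operatorname{sgn}(A-E)-\operatorname{sgn}(A'-E)\big)\delta_x\\&=\frac1{2\pi}\int F(A-z)^{-1}(A'-A)(A'-z)^{-1}\delta_x\,d\eta .\end{aligned}$$
Finally, $\|F(A-z)^{-1}\|\le(\Delta^2+\eta^2)^{-1/2}\le(\Delta\langle\eta\rangle)^{-1}$. ∎

## 4. Moving the line of measurement

Let $\kappa(x)=\sup_{0\le t\le1/\epsilon}\|D_t\delta_x\|$. Note that $\kappa(x)\le1$.

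**Lemma 3.** *Uniformly in $x_1$, we have $\sum_{x_2:\,|x_2|>R}\mathbb E\,\kappa(x)\approx0$.*

*Proof.* Fix $x$ and let $v=\Lambda_2-\Lambda_2(x)$. This function is bounded by $1$ and is supported at distance at least $|x_2|$ from $x$. Replacing $\Lambda_2$ by $v$ in $H(t)$ does not change $\rho_t$. Let $U$ be the resulting propagator from time $-1/\epsilon$ to time $t\in[0,1/\epsilon]$.

If $\varphi\in\operatorname{ran}P$, then $\|D_t\varphi\|=\|(1-P)U^*\varphi\|$. If $\varphi\in\ker P$, then $\|D_t\varphi\|=\|PU^*\varphi\|$. Both subspaces are invariant under $e^{isH}$. In either case, Duhamel's formula therefore gives
$$\|D_t\varphi\|\le\|U^*\varphi-e^{i(t+1/\epsilon)H}\varphi\|\le C\int_0^{2/\epsilon}\|v\,e^{isH}\varphi\|\,ds.\tag{8}$$

Split $\delta_x$ into four spectral pieces for $H$, cutting at $E_-$, $E_F$ and $E_+$.

*The two outer pieces.* On these, $D_t$ acts as $-(1-\rho_t)$ and as $\rho_t$, respectively. Apply Lemma 2 with $A'=H+\beta\Lambda_2(x)$ and $E=E_\pm+\beta\Lambda_2(x)$, so that $A-A'=\beta v$. By (1), $\mathbb E\,\mathcal I\le Ce^{-c|x_2|}$.

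*The two inner pieces.* Let $I$ be $(E_-,E_F)$ or $(E_F,E_+)$. Almost surely its endpoints are not eigenvalues, and then
$$e^{isH}1_I(H)=\frac1{2\pi i}\oint e^{isz}(z-H)^{-1}dz .$$
The contour is the boundary of the rectangle $I+i[-\epsilon,\epsilon]$, with strong principal values at the two real points. On it, $|e^{isz}|\le e^2$ for $0\le s\le2/\epsilon$. So (1) gives
$$\mathbb E|(e^{isH}1_I(H))(y,x)|\le C\epsilon^{-1}e^{-\mu|x-y|}.$$

Inserting this in (8) and adding the outer pieces, we obtain
$$\mathbb E\,\kappa(x)\le C\epsilon^{-2}e^{-c|x_2|}+O(\epsilon^\infty).$$
This handles the sum over $R<|x_2|\le\epsilon^{-2}$.

For $|x_2|>\epsilon^{-2}$, apply (8) directly to $P\delta_x$ and $(1-P)\delta_x$. The exponential series and (H0) give $|e^{isH}(y,w)|\le e^{eMs-|y-w|/r}$. With (4), this yields $\mathbb E\,\kappa(x)\le Ce^{C/\epsilon-c|x_2|}$, whose sum over this range is negligible. ∎

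We will choose among the $\ell$ lines $x_1=a$ with
$$a\in\mathcal A=\{15Rk:\ k=1,\dots,\ell\}.$$
Let $\Lambda^a$ be the indicator of $\{x_1\ge a\}$, let $J_a=i[H,\Lambda^a]$, and let $Q_a=\{x:|x-(a,0)|\le3R\}$. For an operator $X$ and a function $u$, write
$$\sigma(X;u)=-i\operatorname{tr}\big(X[[X,u],[X,\Lambda_2]]\big).$$
The current and the Hall conductance seen in $Q_a$ are
$$j_a(t)=\sum_{x\in Q_a}(J_aD_t)(x,x),\qquad s_a=\sigma(P^{Q_a};\Lambda^a).$$
Finally, let $Y$ be the sum of $\kappa(x)$ over $|x_1|\le16R\ell$, $|x_2|>R$. By Lemma 3, $\mathbb EY\approx0$.

**Lemma 4.** *For every $a\in\mathcal A$:*

*(i) almost surely, $\ \big|\sigma_m-\frac\epsilon\beta\int_0^{1/\epsilon}j_a(t)\,dt\big|\le C\beta^{-1}(\epsilon\ell^5+Y)$;*

*(ii) $\mathbb E|\sigma_H-s_a|\approx0$.*

*Proof.* Let $\chi=\Lambda_1-\Lambda^a$, the indicator of the strip $0\le x_1<a$.

(i) Almost surely $Y<\infty$. Then the product of $D_t$ with the indicator of $\{|x_1|\le16R\ell\}$ is trace class, uniformly for $0\le t\le1/\epsilon$. Since $H$ has finite range, this justifies the traces below.

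Because $[H,P]=0$ and $\Lambda_2$ is diagonal, $\partial_tD_t(x,x)=-i[H,D_t](x,x)$. The right side is bounded by $2M\kappa(x)$, so we may sum over the strip:
$$\partial_t\operatorname{tr}(\chi D_t)=\operatorname{tr}(i[H,\chi]D_t)=\operatorname{tr}(JD_t)-\operatorname{tr}(J_aD_t).$$
Integrate over $[0,1/\epsilon]$ and use the bounds
$$|\operatorname{tr}(\chi D_t)|\le a(2R+1)+Y\le C\ell^5+Y,\qquad|\operatorname{tr}(J_aD_t)-j_a(t)|\le CY.$$

(ii) In the position basis,
$$\sigma(X;u)=-i\sum_{x,y,w}X(x,y)X(y,w)X(w,x)\,\omega_u(x,y,w),$$
where $\omega_u$ is the sum of $u(x)(\Lambda_2(y)-\Lambda_2(w))$ and its two cyclic permutations.

If the triple $\{x,y,w\}$ has diameter $L$, then (4), applied to its longest side, gives
$$\mathbb E|P(x,y)P(y,w)P(w,x)|\le Ce^{-\mu L}.$$
The weight $\omega_{\Lambda^a}$ vanishes unless both $\Lambda^a$ and $\Lambda_2$ are nonconstant on the triple. In that case the triple lies within distance $L$ of $(a,0)$. Hence the sum for $\sigma(P;\Lambda^a)$ converges absolutely, almost surely, and
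$$\mathbb E|\sigma(P;\Lambda^a)-s_a|\le C\sum_{L>3R}L^6e^{-\mu L}\approx0 .$$
The same reasoning shows that the entries of $[P,\Lambda^a][P,\Lambda_2]$ are absolutely summable, also for $a=0$, so these traces exist.

It remains to see that $\sigma_H=\sigma(P;\Lambda^a)$. The difference is the triple sum with weight $\omega_\chi$. Each of the three terms of $\omega_\chi$ confines the triple to within distance $L+a$ of the origin, so each gives an absolutely convergent sum. By cyclic symmetry, each of these sums equals
$$-i\sum_x\chi(x)\,(P[\Lambda_2,P]P)(x,x).$$
This vanishes because $P[\Lambda_2,P]P=0$. ∎

## 5. One good box

Fix $a\in\mathcal A$. Write $Q=Q_a$, $B=B_a=\{x:|x-(a,0)|\le7R\}$ and $d=d_B$. Put
$$G_\lambda(z)=(H_\lambda^B-z)^{-1},\qquad\theta(z)=\sum_{x,y\in B:\ d(x,y)>\ell}|G_0(z)(x,y)|.$$
Call $a$ *good* if
$$\operatorname{dist}(E_F,\operatorname{spec}H^B)\ge5\Delta\qquad\text{and}\qquad\sum_\pm\int\theta(E_\pm+i\eta)\frac{d\eta}{\langle\eta\rangle}\le e^{-\mu\ell/2}.$$

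**Lemma 5.** *With probability at least $1-2^{-\ell}$, some $a\in\mathcal A$ is good.*

*Proof.* If the first condition fails, then $\operatorname{Im}\operatorname{tr}G_0(E_F+5i\Delta)\ge(10\Delta)^{-1}$, and so
$$\sum_{x\in B}|G_0(E_F+5i\Delta)(x,x)|^q\ge(10\Delta)^{-q}.$$
By (H2) and Markov's inequality, this has probability at most $C|B|\Delta^q\le C\beta^{q-4p'}$. By (1) and Markov's inequality, the second condition fails with probability at most $C|B|^2e^{-\mu\ell/2}$.

For small $\beta$, each $a$ is thus good with probability at least $1/2$. The $\ell$ boxes are at mutual distance at least $R>r$. Applying (H1) to each box and the union of the preceding ones shows that these events are independent. ∎

For the rest of this section $a$ is good and $0\le\lambda\le\beta$. All estimates are now deterministic. The matrix $H^B_\lambda$ has no spectrum in $(E_F-4\Delta,E_F+4\Delta)$. Therefore
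$$\Pi_\lambda:=1_{<E_-}(H_\lambda^B)=1-1_{>E_+}(H^B_\lambda)$$
is smooth in $\lambda$. We denote its derivative by $\Pi_\lambda'$.

Let $u_1=\Lambda^a$ and $u_2=\Lambda_2$. We use two terms for matrices $X$ on $\ell^2(B)$.

* $X$ is *short* if $\|X\|\le C/\Delta$ and $X(x,y)\approx0$ whenever $d(x,y)>R$.
* A short $X$ is *of type $j$* if, in addition, $X(x,y)\approx0$ whenever $u_j$ is constant on $\{w:d(x,w)\le R\}$.

If $X$ is short, then $[X,u_j]$ is of type $j$.

**Lemma 6.** *$\Pi_\lambda$ is short and $\Pi'_\lambda$ is of type 2. Moreover, for $x\in Q$ and $t\ge0$,*
$$P\delta_x\approx\Pi_0\delta_x,\qquad\rho_t\delta_x\approx\Pi_\beta\delta_x.\tag{9}$$

*Proof.* Let $z=E_\pm+i\eta$. Then $\lambda\|G_0\|\le\frac12$ and $\|G_\lambda\|\le(\Delta\langle\eta\rangle)^{-1}$.

Fix $y\in B$ and put $\varphi=G_\lambda\delta_y$, so that $\varphi=G_0(\delta_y-\lambda\Lambda_2\varphi)$ and $\lambda\|\varphi\|\le1$. Let $\chi_k$ be the indicator of $\{x:d(x,y)\le k\ell\}$. Since $\|(1-\chi_{k+1})G_0\chi_k\|\le\theta(z)$, we have
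$$\|(1-\chi_{k+1})\varphi\|\le2\theta(z)+\tfrac12\|(1-\chi_k)\varphi\| .$$
Iterating gives $\|(1-\chi_\ell)\varphi\|\le4\theta(z)+2^{-\ell}(\Delta\langle\eta\rangle)^{-1}$. As $a$ is good,
$$\int|G_\lambda(E_\pm+i\eta)(x,y)|\,\frac{d\eta}{\langle\eta\rangle}\approx0\qquad\text{if }d(x,y)>\ell^2.\tag{10}$$
By (3) and (10), $\Pi_\lambda$ is short.

Differentiating (2) at $E=E_-$ gives $\Pi_\lambda'=\frac1{2\pi}\int G_\lambda\Lambda_2G_\lambda\,d\eta$, which has norm at most $C/\Delta$. Since $\int G_\lambda^2\,d\eta=0$,
$$\Pi'_\lambda(x,y)=\frac1{2\pi}\sum_{w\in B}\big(\Lambda_2(w)-\Lambda_2(x)\big)\int G_\lambda(x,w)G_\lambda(w,y)\,d\eta .$$
By (10) and the bound on $\|G_\lambda\|$, a term is negligible unless $d(x,w)\le\ell^2$, $d(w,y)\le\ell^2$ and $\Lambda_2(w)\ne\Lambda_2(x)$. Thus $\Pi_\lambda'$ is of type 2.

For (9), let $(\lambda,\rho)$ be $(0,P)$ or $(\beta,\rho_t)$, and write
$$(\rho-\Pi_\lambda)\delta_x=\rho(1-\Pi_\lambda)\delta_x-(1-\rho)\Pi_\lambda\delta_x .$$
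Apply Lemma 2 to the two terms, with $A'=H_\lambda^B$ and $E=E_\pm$. The vector $(A-A')G_\lambda\delta_x=1_{B^c}HG_\lambda\delta_x$ involves only entries $G_\lambda(w,x)$ with $w$ within distance $r$ of $B^c$. For these, $d(w,x)\ge4R-r>\ell^2$. So $\mathcal I\approx0$ by (10). ∎

**Lemma 7.** *If $a$ is good, then $j_a(t)\approx\beta s_a$ for all $t\ge0$.*

*Proof.* Write $\operatorname{tr}_QX=\sum_{x\in Q}X(x,x)$.

*Step 1: cyclicity.* Let $X_1,\dots,X_k$ be short, with $k\le5$, and suppose that one is of type 1 and one is of type 2. We claim that
$$\operatorname{tr}_Q(X_1\cdots X_k)\approx\operatorname{tr}(X_1^Q\cdots X_k^Q).\tag{11}$$

The left side is a sum over at most $|B|^5$ closed paths of $k$ steps starting in $Q$. Up to a negligible error, we keep only the paths whose steps have $d$-length at most $R$. Any two points of such a path are at $d$-distance at most $2R$. Since $b\ge4R$ on $Q$, we have $b\ge2R$ along the path, so these are ordinary distances.

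By the two type conditions, we may further assume that the path has a point within $R$ of the line $x_1=a$ and a point within $R$ of the line $x_2=0$. It then lies entirely in $Q$. This proves (11). In particular, $\operatorname{tr}_Q$ is cyclic on such products, up to negligible errors.

*Step 2: the response at each $\lambda$.* Abbreviate $A=H^B_\lambda$ and $\Pi=\Pi_\lambda$. Consider the commuting derivations
$$\partial_0=\frac d{d\lambda},\qquad\partial_1=[\,\cdot\,,u_1],\qquad\partial_2=[\,\cdot\,,u_2],$$
and put
$$h(\lambda)=-i\operatorname{tr}_Q\big(\Pi[\partial_1\Pi,\partial_2\Pi]\big).$$
The matrices $\partial_1A$ and $\partial_1\Pi$ are of type 1, while $\partial_0\Pi$ and $\partial_2\Pi$ are of type 2.

Let $K=[\partial_0\Pi,\Pi]$. Differentiating $\Pi^2=\Pi$ and $[A,\Pi]=0$ gives
$$\partial_0\Pi=[K,\Pi],\qquad[\Pi,\partial_1A]=[A,\partial_1\Pi],\qquad[A,\partial_0\Pi]=\partial_2\Pi .$$
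The last identity implies $[A,K]=[\partial_2\Pi,\Pi]$. By Step 1,
$$\begin{aligned}\operatorname{tr}_Q(\partial_1A\;\partial_0\Pi)&\approx\operatorname{tr}_Q([\Pi,\partial_1A]K)=\operatorname{tr}_Q([A,\partial_1\Pi]K)\\&\approx-\operatorname{tr}_Q\big(\partial_1\Pi\,[\partial_2\Pi,\Pi]\big)\approx-\operatorname{tr}_Q\big(\Pi[\partial_1\Pi,\partial_2\Pi]\big).\end{aligned}$$
Since $i\partial_1A=J_a^B$, this says that
$$\operatorname{tr}_Q(J_a^B\,\Pi_\lambda')\approx h(\lambda).\tag{12}$$

*Step 3: $h$ is constant.* Sum over the cyclic permutations $(j,k,m)$ of $(0,1,2)$. The second derivatives cancel, so
$$\sum\partial_j\big(\Pi[\partial_k\Pi,\partial_m\Pi]\big)=\sum\partial_j\Pi\,[\partial_k\Pi,\partial_m\Pi].$$
Apply $\operatorname{tr}_Q$. Commutators with $u_1$ and $u_2$ have zero diagonal, so the left side gives $ih'(\lambda)$.

The right side is a signed sum of six products $X$ of $\partial_0\Pi$, $\partial_1\Pi$ and $\partial_2\Pi$. Let $S=1-2\Pi$. Since $S^2=1$, each of these three factors anticommutes with $S$, and so $X=-SXS$. Step 1 then gives $\operatorname{tr}_QX\approx-\operatorname{tr}_QX$. Hence $h'(\lambda)\approx0$.

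*Step 4: conclusion.* By (9), (12) and Step 3,
$$j_a(t)\approx\operatorname{tr}_Q\big(J_a^B(\Pi_\beta-\Pi_0)\big)\approx\int_0^\beta h(\lambda)\,d\lambda\approx\beta h(0).$$
By (11) and (9), $h(0)\approx\sigma(\Pi_0^Q;\Lambda^a)\approx\sigma(P^Q;\Lambda^a)=s_a$. ∎

## 6. Proof of the theorem

Let $a$ be the smallest good element of $\mathcal A$, or the smallest element of $\mathcal A$ if none is good. By Lemma 4(i), almost surely,
$$|\sigma_m-\sigma_H|\le\frac{C(\epsilon\ell^5+Y)}\beta+\frac1\beta\sup_{t\ge0}|j_a(t)-\beta s_a|+\sum_{a'\in\mathcal A}|s_{a'}-\sigma_H| .$$

The expectations of $Y$ and of the last sum are negligible, by Lemmas 3 and 4(ii). The middle term is negligible if $a$ is good, by Lemma 7. Otherwise it is at most $C|Q_a|/\beta$, and by Lemma 5 this case has probability at most $2^{-\ell}\approx0$.

Since $\ell^5\le C\beta^{-5/4}$, we conclude that
$$\mathbb E|\sigma_m-\sigma_H|\le C\epsilon\beta^{-9/4}+O(\epsilon^\infty)\le\epsilon\beta^{-3}$$
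for small $\beta$. The last assertion of the theorem follows because $e^{-\beta^{-p}}\le\beta^4$ and $\beta^{-3}e^{-\beta^{-p}}\le e^{-\beta^{-p/2}}$ for small $\beta$. ∎
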